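# A one-page proof of single-sample consistency for maximum entropy graph distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillar and Wibisono proved that the $n$ vertex parameters of a maximum entropy weighted graph can be estimated from a single sample, with error $O(\sqrt{\log n/n})$ in every coordinate. We give a one-page proof that covers their three models at once, with the same or better probabilities, smaller explicit constants, and an explicit threshold for $n$. We maximize the likelihood over a small cube and use the optimality conditions twice. Their sum bounds the average error, and a single one of them bounds the gap between the largest error and the average. The maximizer is therefore interior, which proves existence and accuracy together.

## 1. The theorem and earlier proofs

### The model

Let $\nu$ be a $\sigma$-finite measure on $\mathbb R$ that is not concentrated at one point, and put
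$$\psi(t)=\log\int e^{-ty}\,\nu(dy).$$
Assume that $D=\{t:\psi(t)<\infty\}$ is a nonempty open interval. Differentiation under the integral shows that $\psi$ is smooth on $D$. It also shows that the law $e^{-ty-\psi(t)}\nu(dy)$ has mean $-\psi'(t)$ and variance $\psi''(t)>0$.

Let $n\ge3$, and let $\theta$ lie in the open convex set
$$\Theta=\{x\in\mathbb R^n: x_i+x_j\in D\text{ for all }i\ne j\}.$$
The edge weights $A_{ij}=A_{ji}$, $i<j$, are independent, and $A_{ij}$ has the law above with $t=\theta_i+\theta_j$. The degrees are $d_i=\sum_{j\ne i}A_{ij}$. The *maximum likelihood estimator* (MLE) $\hat\theta$ is the minimizer over $\Theta$, if there is one, of the negative log-likelihood
$$F(x)=\sum_i d_ix_i+\sum_{i<j}\psi(x_i+x_j).$$

The main result of Hillar and Wibisono consists of the three consistency theorems of [HW, Section 3].

**Theorem HW.** *Fix $k\ge1$ and $M\ge L>0$. In each of the following cases, for all sufficiently large $n$, with probability at least $p$ the MLE exists and*
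$$\|\hat\theta-\theta\|_\infty\le C\sqrt{\frac{k\log n}{n}}.$$

| Model | $\nu$ | Hypothesis | $C$ | $p$ |
|---|---|---|---|---|
| I | counting measure on $\{0,\dots,r-1\}$, $r\ge2$ fixed | $\lVert\theta\rVert_\infty\le M$ | $C(M)$ | $1-2n^{1-k}$ |
| II | counting measure on $\{0,1,2,\dots\}$ | $L\le\theta_i+\theta_j\le M$ for $i\neq j$ | $8e^{5M}/(L\sqrt\gamma)$ | $1-3n^{1-k}$ |
| III | Lebesgue measure on $[0,\infty)$ | $L\le\theta_i+\theta_j\le M$ for $i\neq j$ | $100M^2/(L\sqrt\gamma)$ | $1-2n^{1-k}$ |

*Here $\gamma>0$ is a universal constant.*

### Earlier proofs

Chatterjee, Diaconis and Sly [CDS] proved the case $r=2$ of Model I, the $\beta$-model. They use a contraction estimate for a fixed-point map and a quantitative Erdős–Gallai condition. Rinaldo, Petrović and Fienberg [RPF] treated existence through the polytope of degree sequences.

For Models II and III, the proof in [HW] has four parts:

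1. a description of the weighted degree sequences and their convex hull, which gives existence;
2. moment estimates and a Bernstein inequality for sub-exponential variables;
3. the bound of Hillar, Lin and Wibisono on $\|J^{-1}\|_\infty$ for diagonally dominant matrices $J$, which is the main theorem of a separate paper [HLW];
4. a bootstrap and case analysis that rule out a very large $\|\hat\theta\|_\infty$.

Yan, Qin and Wang [YQW] gave a unified treatment that includes the maximum entropy models; see also [Y]. This is the simplest earlier route that I know. It proves that Newton's method started at $\theta$ converges. It needs a Kantorovich-type convergence theorem, a Lipschitz bound on the Hessian, and a separate theorem on the inverse Hessian, such as the approximate inverse of Yan and Xu [YX] or the bound of [HLW].

For binary graphs and hypergraphs, Nandy and Bhattacharya [NB] obtain an $\ell_2$ bound from strong convexity and an $\ell_\infty$ bound from constrained leave-one-out estimators. Also for binary outcomes, Vojnović and Wang [VW] give order-optimal conditions for existence and mean-square bounds for the MLE over a box.

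### What is new

The contribution is the short proof, in Section 2, of the following finite-sample form of the theorem.

**Theorem 1.** *Let $n\ge3$, $k\ge1$ and $\delta,\ell,V>0$. Suppose that every $t$ within distance $\delta$ of some $\theta_i+\theta_j$, $i\ne j$, lies in $D$ and satisfies $\ell\le\psi''(t)\le V$. Put*
$$\rho=\frac{6\sqrt V}{\ell}\sqrt{\frac{k\log n}{n}}.$$
*If $2\rho\le\delta$, then with probability at least $1-2n^{1-k}$ the MLE exists, is unique, and satisfies $\|\hat\theta-\theta\|_\infty<\rho$.*

The proof uses only elementary calculus, convexity, and the Markov and Cauchy–Schwarz inequalities. It involves no inverse matrix, iteration, third derivative, leave-one-out estimator or theory of degree sequences. Theorem HW follows by substituting the three variance functions (Section 3). Section 4 contains two optional refinements.

The individual devices are classical. Localizing a convex objective is standard in estimation theory, and Step 1 is Chernoff's method. The lower bound on the quadratic form in (1) appears in [HLW], and [NB] use such a bound for their $\ell_2$ estimate. Examining the largest coordinate is the usual argument for diagonally dominant matrices, as in Varah's bound [V].

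Varah's bound gives nothing here, because the diagonal dominance is not strict. The observation that shortens the proof is that the largest coordinate still controls *the maximum error minus the average error*. Both this estimate and the estimate of the average need only one-sided inequalities, which hold at a constrained minimizer. To my knowledge, this argument is new.

## 2. Proof of Theorem 1

For $h\in\mathbb R^n$, write $a=\frac1n\sum_i|h_i|$ and $m=\max_i|h_i|$. Expanding the squares and applying Cauchy–Schwarz gives
$$\sum_{i<j}(h_i+h_j)^2=(n-2)\sum_ih_i^2+\Big(\sum_ih_i\Big)^2\ \ge\ n(n-2)\,a^2. \tag{1}$$
Since $\psi''>0$, this shows that $F$ is strictly convex on $\Theta$. So any critical point of $F$ is the unique MLE.

Put $\xi_i=d_i-\mathbb E d_i$ and $\varepsilon=\sqrt{2Vk\log n/n}$. Since $4\sqrt2<6$, we have $4\varepsilon/\ell<\rho$.

**Step 1: the degrees concentrate.** For $t=\theta_i+\theta_j$ and $|s|\le\delta$, Taylor's theorem gives
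$$\log\mathbb E\,e^{s(A_{ij}-\mathbb EA_{ij})}=\psi(t-s)-\psi(t)+s\psi'(t)\le Vs^2/2. \tag{2}$$
Take $s=\pm\varepsilon/V$, which is allowed because $\varepsilon/V\le\varepsilon/\ell<\delta$. By independence and Markov's inequality,
$$\mathbb P(|\xi_i|>n\varepsilon)\le2\exp\big(nVs^2/2-n\varepsilon|s|\big)=2n^{-k}.$$
So, with probability at least $1-2n^{1-k}$, we have $|\xi_i|\le n\varepsilon$ for all $i$. Assume this from now on.

**Step 2: minimize over a cube.** The cube $\theta+[-\rho,\rho]^n$ lies in $\Theta$ because $2\rho\le\delta$. Let $\theta+h$ minimize $F$ on this cube. Moving $h_i$ towards $0$ keeps the point in the cube, so
$$h_i\,\partial_iF(\theta+h)\le0\qquad\text{for every }i.$$
The mean value theorem, applied to $\psi'$ once for each edge, gives numbers $w_{ij}=w_{ji}\in[\ell,V]$ such that
$$\partial_iF(\theta+h)=d_i+\sum_{j\ne i}\psi'(\theta_i+\theta_j+h_i+h_j)=\xi_i+\sum_{j\ne i}w_{ij}(h_i+h_j). \tag{3}$$
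Therefore
$$\sum_{j\ne i}w_{ij}\,h_i(h_i+h_j)\le n\varepsilon|h_i|\qquad\text{for every }i. \tag{4}$$

**Step 3: the minimizer is interior.** We show that $m<\rho$, and may assume $h\ne0$.

First sum (4) over $i$. By the symmetry of $w$ and by (1),
$$\ell\, n(n-2)\,a^2\le\sum_{i<j}w_{ij}(h_i+h_j)^2\le n^2\varepsilon a .$$
Since $n/(n-2)\le 3$, this gives
$$a\le3\varepsilon/\ell .$$

Next use (4) at an index $i$ with $|h_i|=m$. For every $j$ we have $h_i(h_i+h_j)\ge m(m-|h_j|)\ge0$. Hence
$$\ell\, m\,n(m-a)=\ell\sum_{j\ne i}m(m-|h_j|)\le n\varepsilon m,$$
which gives
$$m-a\le\varepsilon/\ell .$$

Adding the two bounds yields $m\le4\varepsilon/\ell<\rho$. Thus $\theta+h$ lies in the interior of the cube. It is therefore a critical point of $F$, and so it is the unique MLE. $\blacksquare$

## 3. Proof of Theorem HW

In each model we choose $\delta,\ell,V$ independently of $n$ and $\theta$. The condition $2\rho\le\delta$ then holds as soon as
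$$\frac n{\log n}\ge\frac{144\,kV}{\ell^2\delta^2},$$
and Theorem 1 gives the result with $C=6\sqrt V/\ell$ and $p=1-2n^{1-k}$.

**Model I.** Here $D=\mathbb R$. Take $\delta=1$, and let $\ell$ and $V$ be the minimum and maximum of the positive continuous function $\psi''$ on $[-2M-1,2M+1]$.

In the other two models $D=(0,\infty)$. Take $\delta=L/4$, so that all relevant $t$ lie in $[3L/4,\,5M/4]$.

**Model II.** Here $\psi(t)=-\log(1-e^{-t})$, so $\psi''(t)=(e^{t/2}-e^{-t/2})^{-2}$ lies between $e^{-t}$ and $t^{-2}$. Take $\ell=e^{-5M/4}$ and $\sqrt V=4/(3L)$. Then
$$C=8e^{5M/4}/L.$$

**Model III.** Here $\psi(t)=-\log t$ and $\psi''(t)=t^{-2}$. Take $\ell=16/(25M^2)$ and $\sqrt V=4/(3L)$. Then
$$C=12.5\,M^2/L.$$

This proves Theorem HW with $\gamma=1$. $\blacksquare$

**Remark.** These bounds also imply the stated ones for the particular $\gamma$ used in [HW]. That $\gamma$ is the constant in the inequality
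$$\mathbb P\Big(\Big|\frac1N\sum_{i=1}^NX_i\Big|\ge u\Big)\le2\exp\big(-\gamma N\min(u^2/\kappa^2,\,u/\kappa)\big)$$
for independent centered variables with $(\mathbb E|X_i|^q)^{1/q}\le\kappa q$ for all $q\ge1$. A single random sign, with $N=u=\kappa=1$, shows that $\gamma\le\log2<1$.

## 4. Two refinements

Neither of the following results was used above.

### 4.1 A constant that depends on neither $r$ nor $L$

In Model I the integer $r$ is fixed, as in [HW], and the constant in Section 3 depends on it. A second use of (1)–(3) moves this dependence into the threshold for $n$. So the statement that $C$ depends only on $M$ also holds in its most literal sense.

**Proposition 2.** *Fix $\nu$, a compact interval $K\subset D$, $k\ge1$ and $c>\sqrt2$. Put $\sigma_i^2=\operatorname{Var}d_i$. For all large $n$ and all $\theta$ with $\theta_i+\theta_j\in K$ for $i\ne j$, with probability at least $1-2n^{1-k}$ the MLE exists and*
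$$|\hat\theta_i-\theta_i|\le\frac{c\sqrt{k\log n}}{\sigma_i}\qquad\text{for every }i.$$

*Proof.* Choose $\delta>0$ so that the closed $\delta$-neighborhood of $K$ lies in $D$, and let $\ell,V$ be the extreme values of $\psi''$ there. Then $\ell(n-1)\le\sigma_i^2\le V(n-1)$. Fix $b\in(\sqrt2,c)$ and put $\tau=b\sqrt{k\log n}$. All estimates below are uniform in $\theta$ and in the indices.

Each of the following three events fails with probability $o(n^{1-k})$.

(i) *The MLE exists, and $h=\hat\theta-\theta$ satisfies $m=O(\tau/\sqrt n)$.* This is Theorem 1 with $k+1$ in place of $k$.

(ii) *$|\xi_i|\le\tau\sigma_i$ for all $i$.* Use the identity in (2) with $s=\pm\tau/\sigma_i=o(1)$. Taylor's theorem and the uniform continuity of $\psi''$ near $K$ give $\log\mathbb Ee^{s\xi_i}=(1+o(1))\tau^2/2$. Hence
$$\mathbb P(|\xi_i|>\tau\sigma_i)\le2e^{-(1-o(1))\tau^2/2}=o(n^{-k}),$$
and we sum over $i$.

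(iii) *$\|\xi\|_1\le(V+2)n^{3/2}$.* For $u\in\{\pm n^{-1/2}\}^n$ we have $u\cdot\xi=\sum_{i<j}(u_i+u_j)(A_{ij}-\mathbb EA_{ij})$. So (2) gives $\mathbb Ee^{u\cdot\xi}\le e^{Vn}$ for large $n$. Summing over $u$ gives $\mathbb Ee^{\|\xi\|_1/\sqrt n}\le2^ne^{Vn}$. By Markov's inequality, the failure probability is at most $e^{-n}$.

Suppose that all three events hold. By (3),
$$\sum_{j\ne i}w_{ij}(h_i+h_j)=-\xi_i, \tag{5}$$
where $w_{ij}\in[\ell,V]$ and $w_{ij}=(1+o(1))\psi''(\theta_i+\theta_j)$. Multiply (5) by $h_i$, sum over $i$, and use (1):
$$\ell\,n(n-2)a^2\le m\|\xi\|_1=O(n\tau).$$
Thus $na=O(\sqrt{n\tau})=o(\tau\sigma_i)$. Now (5) gives
$$(1+o(1))\,\sigma_i^2|h_i|\le|\xi_i|+Vna\le(1+o(1))\,\tau\sigma_i .$$
Since $b<c$, the claim follows. $\blacksquare$

In Model I, each possible weight has a neighboring weight that is at least $e^{-2M}$ times as likely. So no weight has probability above $1/(1+e^{-2M})$. If $A'$ is an independent copy of an edge weight $A$, then
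$$\operatorname{Var}A=\tfrac12\mathbb E(A-A')^2\ge\tfrac12\mathbb P(A\ne A')\ge\frac1{2(1+e^{2M})}\ge\frac{e^{-2M}}4 .$$
This variance bound also appears in [YZQ, Appendix A]. In Models II and III the edge variances are at least $e^{-M}$ and $M^{-2}$, respectively.

Taking $c=1.45$ in Proposition 2 now proves Theorem HW with
$$C=3e^{M}\ \ \text{(Model I)},\qquad C=\tfrac32e^{M/2}\ \ \text{(Model II)},\qquad C=\tfrac32M\ \ \text{(Model III)}.$$

### 4.2 The matrix inequality

If we keep the term $(\sum_i h_i)^2$ in (1), the two estimates of Step 3 also prove the inequality on which the original proof rests, with its sharp constant. We do not reprove the characterization of equality given in [HLW].

**Proposition 3** ([HLW, Theorem 1.1]). *Let $n\ge3$. If $J$ is a symmetric, diagonally dominant $n\times n$ matrix with all entries at least $\ell>0$, then*
$$\|J^{-1}\|_\infty\le\frac{3n-4}{2\ell(n-1)(n-2)}.$$

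*Proof.* Scale so that $\ell=1$. Then $J=(n-2)I+\mathbf 1\mathbf 1^{\top}+P$, where $P$ is symmetric, entrywise nonnegative and diagonally dominant. In particular $P$ is positive semidefinite, so $J$ is invertible.

Let $\|Jh\|_\infty\le1$. After relabeling and possibly replacing $h$ by $-h$, assume that $h_1=m=\|h\|_\infty$. Put $S=\sum_jh_j$ and $T=\sum_{j>1}|h_j|$. We have $(Ph)_1\ge0$ and $h^\top Ph\ge0$. So the inequalities $(Jh)_1\le1$ and $h^\top Jh\le\|h\|_1$, with Cauchy–Schwarz, give
$$(n-2)m+S\le1,\qquad(n-2)\Big(m^2+\frac{T^2}{n-1}\Big)+S^2\le m+T.$$

Put $s=(n-2)m-1$ and $q=(n-2)/(n-1)$, and suppose that $s>q/2$. The first inequality gives $S\le-s$, so $T\ge m-S\ge m+s$. Also $q(m+s)=s+1-q>1/2$, so $x(qx-1)$ is increasing for $x\ge m+s$. The second inequality now gives
$$0\ge ms+S^2+T(qT-1)\ge s(m+s)+(m+s)(s-q)=(m+s)(2s-q)>0,$$
a contradiction. Hence $s\le q/2$, which says that $m\le\frac{3n-4}{2(n-1)(n-2)}$. $\blacksquare$
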